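\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathcal L}
\newcommand{\cj}{\mathcal J}
\newcommand{\ca}{\mathcal A}
\newcommand{\vp}{\varphi}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Stability of the bell-shaped waves for the derivative NLS]
{A short proof of the stability of the bell-shaped periodic waves for the cubic derivative NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-vanishing bell-shaped periodic waves of the cubic derivative non-linear Schr\"odinger equation. Hakkaev, Stanislavova and Stefanov characterized their co-periodic spectral stability by the condition $\det D<0$, for a certain $2\times2$ matrix $D$. We give a short proof of this theorem, based on one sum of squares identity for the linearized energy. It needs no elliptic functions, continuation arguments, index theory or computer assistance. It also decides the criterion: every one of these waves is stable, and $\det D<0$ always. The same is shown for a further family of bell-shaped waves, which the original classification omits.
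\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the cubic derivative non-linear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
iq_t+q_{xx}+i(|q|^2q)_x=0,
\end{equation}
a model for Alfv\'en waves in plasma, with periodic boundary conditions on $[-T,T]$.

On the line, the stability of its solitons was proved in \cite{GW,CO}, and general powers were treated in \cite{LSS}. In the periodic setting, Hayashi \cite{Ha} showed that the solitons are long-period limits of periodic waves. Chen, Pelinovsky and Upsal \cite{CPU} classified the periodic waves and studied their modulational instability, which concerns perturbations on the whole line. Perturbations with the period of the wave were studied by Hakkaev, Stanislavova and Stefanov \cite{HSS}. Our goal is a simpler proof of their main result, \cite[Theorem 1]{HSS}. We begin with the waves.

\subsection{The periodic waves}
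As in \cite{HSS}, we consider solutions
\[
q(t,x)=\phi(x-ct)\exp i\Big(\omega t+\frac c2(x-ct)-\frac34\int_{-T}^{x-ct}\phi^2(y)\,dy\Big),
\]
whose real profile satisfies
\begin{equation}\label{profile}
-\phi''+\mu\phi+\frac c2\phi^3-\frac3{16}\phi^5=0,\qquad \mu:=\omega-\frac{c^2}4.
\end{equation}
By a \emph{wave} we mean a non-vanishing bell-shaped profile: a positive, non-constant solution of \eqref{profile} with minimal period $2T$ and with its maximum at $0$. The function $q$ is then $2T$-periodic when
\begin{equation}\label{quant}
cT-\frac34\int_{-T}^T\phi^2\,dx\in2\pi\mathbb Z.
\end{equation}
In \cite{HSS}, both \eqref{quant} and $\omega>0$ are assumed. We need neither.

Set $\vp=\phi^2$. One integration of \eqref{profile} gives, for some constant $a$,
\begin{equation}\label{first}
16\phi'^2=a+16\mu\vp+4c\vp^2-\vp^3.
\end{equation}

\begin{proposition}\label{prop:waves}
The waves correspond bijectively to the triples $\vp_1<\vp_2<\vp_3$ with $\vp_2>0$, through
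\begin{equation}\label{roots}
16\phi'^2=(\vp-\vp_1)(\vp-\vp_2)(\vp_3-\vp),\qquad \vp(0)=\vp_3,\quad \vp(T)=\vp_2.
\end{equation}
Here $a=\vp_1\vp_2\vp_3$. If $c\le0$ or $\mu\ge0$, then $\vp_1<0$. Each wave is real-analytic and even, and the zeros of $\phi'$ are simple and form the set $T\mathbb Z$.
\end{proposition}

\begin{proof}
Analyticity follows from \eqref{profile}. By uniqueness for that equation, $\phi$ is even about each zero of $\phi'$, and $\phi''\ne0$ there. So these zeros form $T\mathbb Z$, and $\vp(T)<\vp(0)$ are simple roots of the cubic in \eqref{first}. The cubic is positive between them, so its third root lies below $\vp(T)$.

Conversely, a triple determines $c,\mu,a$ by $4c=\sum\vp_i$, $-16\mu=\sum_{i<j}\vp_i\vp_j$ and $a=\prod\vp_i$. The solution with $\phi(0)=\sqrt{\vp_3}$, $\phi'(0)=0$ then oscillates between $\sqrt{\vp_2}$ and $\sqrt{\vp_3}$. Finally, $\vp_1\ge0$ forces $c>0$ and $\mu<0$.
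\end{proof}

The waves constructed in \cite[Propositions 1 and 2]{HSS} are those with $\vp_1<0$ (and $\omega>0$, and \eqref{quant}).

\subsection{The linearized problem}
Introduce the operators
\[
\cl_+=-\partial_x^2+\mu+\frac{3c}2\phi^2-\frac{15}{16}\phi^4,\qquad
\cl_-=-\partial_x^2+\mu+\frac c2\phi^2-\frac3{16}\phi^4,\qquad
M=\frac12\phi^2\partial_x-\frac12\phi\phi',
\]
\[
\cj=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\cl=\begin{pmatrix}\cl_++\frac14\phi^4&M\\M^*&\cl_-\end{pmatrix}.
\]
The operator $\cl$ is self-adjoint on $H^2_{per}[-T,T]\times H^2_{per}[-T,T]$ and has compact resolvent. Following \cite[Definition 2]{HSS}, a wave is called \emph{spectrally stable} if
\begin{equation}\label{eig}
\cj\cl U=\lambda U
\end{equation}
has no non-trivial $2T$-periodic solution with $\Re\lambda>0$. Put
\[
\Psi_1=\begin{pmatrix}0\\\phi\end{pmatrix},\quad
\Psi_2=\begin{pmatrix}\phi'\\-\phi^3/4\end{pmatrix},\quad
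F_1=\cj\Psi_1=\begin{pmatrix}\phi\\0\end{pmatrix},\quad
F_2=-\cj\Psi_2=\begin{pmatrix}\phi^3/4\\\phi'\end{pmatrix},
\]
and $K=\spn\{\Psi_1,\Psi_2\}$. Note that $F_1,F_2\perp K$. Thus, once we know that $\Ker\cl=K$, we can define the symmetric matrix
\[
D_{ij}=\dpr{\cl^{-1}F_i}{F_j},\qquad i,j=1,2.
\]

\subsection{Main results}

\begin{theorem}\label{theo:1}
For every wave with $\vp_1<0$, the following hold.
\begin{enumerate}
\item $\Ker\cl=K$, and $\cl$ has exactly one negative eigenvalue, which is simple.
\item The wave is spectrally stable.
\item $D$ has one negative and one positive eigenvalue.
\end{enumerate}
In particular, the wave is spectrally stable if and only if $D$ has exactly one negative eigenvalue, if and only if $\det D<0$.
\end{theorem}

The last sentence is the criterion of \cite[Theorem 1]{HSS}. Parts (2) and (3) are stronger, as they show that the unstable alternative never occurs.

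The statement in \cite{HSS} also says that the waves constructed there exhaust the non-vanishing bell-shaped ones. By Proposition \ref{prop:waves}, this is true when $c\le0$ or $\mu\ge0$. In general it needs a correction, since triples with $\vp_1\ge0$ give waves too. For instance, $(1,2,9)$ gives a wave with $c=3$, $\omega=7/16$. The triple $(0,6-4\sqrt2,6+4\sqrt2)$ gives
\[
\phi^2=\frac2{3-2\sqrt2\cos x},\qquad c=3,\quad\omega=2,\quad T=\pi,
\]
which also satisfies \eqref{quant}. We cover these waves as well.

\begin{theorem}\label{theo:2}
The conclusions of Theorem \ref{theo:1} hold also when $\vp_1\ge0$, and hence for all non-vanishing bell-shaped waves.
\end{theorem}

The proof in \cite{HSS}, the only earlier one known to us, uses a parametrization by elliptic functions, a variational construction of small waves, two continuation arguments and the index theorem of \cite{KKS}. Three sign conditions are checked there on computer plots. Here we estimate $\dpr{\cl U}{U}$ directly. The values of $U$ at the two turning points of $\phi$ select a quadratic polynomial $p$. With its help, $\dpr{\cl U}U$ becomes a sum of two squares, two constraint terms and an explicit quadratic form in $p$. The sign of that form comes from the Cauchy--Schwarz inequality.

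Several ingredients are known. Formula \eqref{form} is from \cite{HSS}, which follows \cite{LSS}. The case $p=0$ of \eqref{point} is Jacobi's classical transformation of the second variation. The quantity $\oint p(\vp)^2/\phi'^2$ below is a multiple of the Hessian of the action integral, whose role in co-periodic stability was brought out in \cite{BJK,BMR}. The inequality $\oint\phi'^{-2}<0$ expresses the monotonicity of the period; see \cite{Ch} for a general convexity criterion, and \cite{GH,AN} for cubic and cubic-quintic profile equations. The passage from constrained positivity to stability is standard \cite{GSS,KKS}. We prove all of these facts in the form in which we use them.

The note is organized as follows. Section \ref{sec:2} evaluates two integrals. Section \ref{sec:3} contains the identity and the spectral properties of $\cl$, and Section \ref{sec:4} completes the proof of Theorem \ref{theo:1}. Section \ref{sec:5}, which is not needed for Theorem \ref{theo:1}, proves Theorem \ref{theo:2}.

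\section{Preliminaries}\label{sec:2}

We write $\int$ for $\int_{-T}^Tdx$, and $\|\cdot\|$ for the $L^2$ norm. Let $\ca$ be the space of pairs $U=(v,w)$ of real-valued, real-analytic, $2T$-periodic functions. The coefficients of $\cl$ are analytic. Hence $\ca$ contains the real and imaginary parts of all eigenfunctions of $\cl$ and $\cj\cl$, and of all solutions of $\cl U=F_i$. It will be enough to work in $\ca$.

We shall divide by $\phi'$, so we use Hadamard's finite part. If $f$ is $2T$-periodic and meromorphic near $\mathbb R$, let
\[
\oint f:=\int_{-T}^Tf(x+i\varepsilon)\,dx,\qquad 0<\varepsilon\ll1.
\]
By Cauchy's theorem this does not depend on $\varepsilon$, and it equals $\int f$ when $f$ has no real poles. Also $\oint f'=0$.

Let $\nu=2T/\int\vp^{-1}$ be the harmonic mean of $\vp$, and let $r_i=\vp_i/\nu$. Then $r_1<r_2<1<r_3$. For $i\in\{1,2,3\}$, we denote the other two indices by $j,k$ and put
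\[
N_i(z)=(z-\vp_j)(z-\vp_k).
\]

\begin{lemma}\label{le:1}
We have $r_2r_3>1$. Moreover, if $p=\sum_is_iN_i$ and $\gamma=s_1+s_2+s_3$, then
\begin{equation}\label{G}
G(p):=\frac14\oint\frac{p(\vp)^2}{\phi'^2}+4\gamma^2\int\vp
=8T\nu\sum_{i=1}^3\big(r_jr_ks_i^2+2r_is_js_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\dfrac{\vp'}{\vp(\vp-\vp_i)}$. By \eqref{roots}, $4y\vp'=-N_i(\vp)$ and $4y^2=-\dfrac{N_i(\vp)}{\vp(\vp-\vp_i)}$. The logarithmic derivative of the second relation, combined with the first, gives
\[
8y'=\frac{N_i(\vp)}{\vp-\vp_i}+\frac{N_i(\vp)}\vp-N_i'(\vp)
=\frac{N_i(\vp)}{\vp-\vp_i}-\vp+\frac{\vp_j\vp_k}\vp.
\]
Therefore
\begin{equation}\label{mean}
\oint\frac{N_i(\vp)}{\vp-\vp_i}=\int\vp-2T\nu\,r_jr_k.
\end{equation}
For $i=1$ the integrand has no real poles and is negative off $T\mathbb Z$. So $2T\nu\,r_2r_3>\int\vp\ge2T\nu$, where the last step is Cauchy--Schwarz. Next, by \eqref{roots},
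\[
\frac{p(\vp)^2}{4\phi'^2}=-4\sum_{i=1}^3\Big(s_i^2\frac{N_i(\vp)}{\vp-\vp_i}+2s_js_k(\vp-\vp_i)\Big).
\]
Apply $\oint$ and use \eqref{mean}. The multiples of $\int\vp$ add up to $-4\gamma^2\int\vp$, and \eqref{G} follows.
\end{proof}

\begin{lemma}\label{le:2}
Let $f$ be a real polynomial and $g(z)=f(z)z^{-1/2}(z-\vp_1)^{-3/2}$. Then $\oint f(\vp)/\phi'^2$ is real. It is negative if $g$ is strictly convex on $[\vp_2,\vp_3]$, and positive if $g$ is strictly concave there. In particular, $\oint\phi'^{-2}<0$.
\end{lemma}

\begin{proof}
Let $b=\sqrt{\vp(\vp-\vp_1)}>0$ and $\Pi=(\vp-\vp_2)(\vp_3-\vp)$, so that $4\vp'^2=b^2\Pi$. For $\{i,j\}=\{2,3\}$, the function $y=\vp'/(b(\vp-\vp_i))$ satisfies $4y^2=(\vp_j-\vp)/(\vp-\vp_i)$. Differentiating, we get $8y'=(\vp_i-\vp_j)\,b/(\vp-\vp_i)$, so $\oint b/(\vp-\vp_i)=0$. By partial fractions, $\oint b\,l(\vp)/\Pi=0$ for every affine function $l$. Taking for $l$ the chord of $g$ on $[\vp_2,\vp_3]$, we obtain
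\[
\oint\frac{f(\vp)}{\phi'^2}=16\oint\frac{b\,g(\vp)}\Pi=16\int b\,\frac{g(\vp)-l(\vp)}\Pi.
\]
The last integrand has no real poles and has the sign of $g-l$. For $f=1$, the function $g$ is strictly log-convex, hence strictly convex.
\end{proof}

\section{Spectral analysis of $\cl$}\label{sec:3}

\subsection{A sum of squares identity}
Let $B=\partial_x-\phi'/\phi$. By \eqref{profile}, $\cl_-=B^*B$ and $\cl_+=-\partial_x^2+\phi'''/\phi'$, while $M=\frac12\phi^2B$. So for $U=(v,w)\in\ca$,
\begin{equation}\label{form}
\dpr{\cl U}U=\dpr{\cl_+v}v+\|h\|^2,\qquad h:=\phi\Big(\frac w\phi\Big)'+\frac12\phi^2v.
\end{equation}
Since $\cl_+\phi'=0$, and $h=0$ for $U\in K$, polarizing \eqref{form} shows that $K\subset\Ker\cl$.

\begin{lemma}\label{le:3}
Let $U=(v,w)\in\ca$, and let $p(z)=\alpha+\beta z+\gamma z^2$ be a real polynomial with
\begin{equation}\label{match}
p(\vp_3)=-2\phi''(0)v(0),\qquad p(\vp_2)=-2\phi''(T)v(T).
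\end{equation}
Then $E:=\big(\phi'v'-\phi''v-\frac12p(\vp)\big)/\phi'$ is real-analytic, and
\begin{align}
\dpr{\cl_+v}v&=\|E\|^2-2\int(\beta\phi+2\gamma\phi^3)v-\frac14\oint\frac{p(\vp)^2}{\phi'^2},\label{scalar}\\
\dpr{\cl U}U&=\|E\|^2+\|h-2\gamma\phi\|^2-2\beta\dpr U{F_1}-8\gamma\dpr U{F_2}-G(p).\label{main}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{match}, the numerator of $E$ vanishes at the simple zeros of $\phi'$, so $E$ is analytic. Expanding the square,
\begin{equation}\label{point}
E^2=v'^2+\frac{\phi'''}{\phi'}v^2+2p'(\vp)\phi v+\frac{p(\vp)^2}{4\phi'^2}-\Big(\frac{\phi''v^2+p(\vp)v}{\phi'}\Big)'.
\end{equation}
Applying $\oint$ gives \eqref{scalar}. An integration by parts gives $\int\phi h=\int\phi^3v-2\dpr U{F_2}$, whence
\[
\|h\|^2=\|h-2\gamma\phi\|^2+4\gamma\int\phi^3v-8\gamma\dpr U{F_2}-4\gamma^2\int\vp.
\]
Adding this to \eqref{scalar} gives \eqref{main}.
\end{proof}

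\subsection{Positivity on two subspaces}
Define the linear functional
\[
\Lambda(U)=\phi''(0)v(0)-\phi''(T)v(T).
\]

\begin{proposition}\label{prop:pos}
Let $\vp_1<0$ and $U\in\ca$. Assume that either
\[
\text{\rm(i)}\ \ U\perp F_1,F_2,\qquad\text{or}\qquad\text{\rm(ii)}\ \ \Lambda(U)=0.
\]
Then $\dpr{\cl U}U\ge0$, with equality only if $U\in K$.
\end{proposition}

\begin{proof}
In case (i), choose $p=s_2N_2+s_3N_3$ satisfying \eqref{match}. This is possible because $p(\vp_i)=s_iN_i(\vp_i)$ and $N_i(\vp_i)\ne0$. By \eqref{main} and \eqref{G},
\[
\dpr{\cl U}U=\|E\|^2+\|h-2\gamma\phi\|^2+8T\nu\,|r_1|\,\big(r_3s_2^2+2s_2s_3+r_2s_3^2\big).
\]
The last quadratic form is positive definite, since $r_2r_3>1$.

In case (ii), a constant $p=\alpha$ satisfies \eqref{match}. Then
\[
\dpr{\cl U}U=\|E\|^2+\|h\|^2-\frac{\alpha^2}4\oint\phi'^{-2},
\]
and $\oint\phi'^{-2}<0$ by Lemma \ref{le:2}.

So in both cases $\dpr{\cl U}U\ge0$, and equality forces $p=0$, $E=0$ and $h=0$. Then $(v/\phi')'=0$, so $v=C\phi'$ by analyticity. The vector $U-C\Psi_2$ has $v=h=0$, and is therefore a multiple of $\Psi_1$.
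\end{proof}

\subsection{The kernel and the Morse index}
We now prove part (1) of Theorem \ref{theo:1}. Take $U_0=(\phi,0)$. By \eqref{profile} and \eqref{first},
\[
\phi\,\Big(\cl_++\frac14\phi^4\Big)\phi=c\phi^4-\frac12\phi^6=4(\phi\phi''-\phi'^2)+\frac a4.
\]
Since $a=\vp_1\vp_2\vp_3\le0$, it follows that
\begin{equation}\label{neg}
\dpr{\cl U_0}{U_0}=-8\|\phi'\|^2+\frac{aT}2<0.
\end{equation}
Thus $\cl$ has a negative eigenvalue. By Proposition \ref{prop:pos}(ii), $\cl$ is non-negative on a hyperplane of $\ca$. So this eigenvalue is unique and simple, and $\Lambda(U_0)\ne0$.

Let $V\in\ca$ with $\cl V=0$, and choose $t$ so that $\Lambda(V+tU_0)=0$. Then
\[
0\le\dpr{\cl(V+tU_0)}{V+tU_0}=t^2\dpr{\cl U_0}{U_0}.
\]
Hence $t=0$, and the equality case of Proposition \ref{prop:pos} gives $V\in K$. So $\Ker\cl=K$.

\section{Spectral stability and the matrix $D$}\label{sec:4}

\subsection{The waves are spectrally stable}
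Suppose that $U\ne0$ solves \eqref{eig} with $\Re\lambda>0$, that is, $\cl U=-\lambda\cj U$. Pairing with $\Psi_1,\Psi_2\in\Ker\cl$ shows that $U\perp F_1,F_2$. The same is then true of $\Re U$ and $\Im U$.

Pairing with $U$ in the Hermitian product gives $\dpr{\cl U}U=-\lambda\dpr{\cj U}U$. Here $\dpr{\cl U}U$ is real, $\dpr{\cj U}U$ is purely imaginary and $\Re\lambda\ne0$. So both products vanish, and
\[
\dpr{\cl\Re U}{\Re U}+\dpr{\cl\Im U}{\Im U}=0.
\]
By Proposition \ref{prop:pos}(i), $\Re U,\Im U\in K$. Then $\lambda U=\cj\cl U=0$, a contradiction. This proves part (2).

\subsection{The sign of $\det D$: end of the proof}
For $\xi\in\mathbb R^2$, let $Y_\xi=\cl^{-1}(\xi_1F_1+\xi_2F_2)\in\ca$. Then
\[
\dpr{Y_\xi}{F_i}=(D\xi)_i,\qquad\dpr{\cl Y_\xi}{Y_\xi}=D\xi\cdot\xi.
\]

If $D\xi=0$, then Proposition \ref{prop:pos}(i) gives $Y_\xi\in K$. So $\xi_1F_1+\xi_2F_2=\cl Y_\xi=0$, and $\xi=0$. Thus $D$ is invertible.

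We can therefore write $U_0=Y_\xi+V$ with $V\perp F_1,F_2$. As $\dpr{\cl Y_\xi}V=0$, Proposition \ref{prop:pos}(i) and \eqref{neg} give
\[
D\xi\cdot\xi=\dpr{\cl U_0}{U_0}-\dpr{\cl V}V<0.
\]
On the other hand, there is $\eta\ne0$ with $\Lambda(Y_\eta)=0$, and $D\eta\cdot\eta\ge0$ by Proposition \ref{prop:pos}(ii). So the invertible matrix $D$ is neither positive nor negative definite. This proves part (3) and completes the proof of Theorem \ref{theo:1}. \qed

\section{The remaining bell-shaped waves}\label{sec:5}

We prove Theorem \ref{theo:2}. The assumption $\vp_1<0$ was used only twice: in case (i) of Proposition \ref{prop:pos}, and to find $U_0\in\ca$ with $\dpr{\cl U_0}{U_0}<0$. It suffices to redo these two steps.

\subsection{Positivity under the constraints}
Let $U\in\ca$ with $U\perp F_1,F_2$. Choose $p=s_2(N_2-N_1)+s_3N_3$ satisfying \eqref{match}, so that $s_1=-s_2$ and $\gamma=s_3$. Since $\int h/\phi=\frac12\int\phi v=0$, Cauchy--Schwarz gives
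\[
\|h-2\gamma\phi\|^2\ge\frac{\dpr{h-2\gamma\phi}{\phi^{-1}}^2}{\|\phi^{-1}\|^2}=8T\nu s_3^2.
\]
Inserting this and \eqref{G} into \eqref{main}, we obtain
\[
\frac{\dpr{\cl U}U}{8T\nu}\ge(1-r_1)\big(r_3s_2^2+2s_2s_3+r_2s_3^2\big)+(1-r_2)\big(r_3s_2^2-2s_2s_3+s_3^2\big).
\]
The right side is positive definite, because $r_1<r_2<1<r_3$ and $r_2r_3>1$. So $\dpr{\cl U}U\ge0$. Equality forces $p=0$, then $E=h=0$ by \eqref{main}, and $U\in K$ as before.

\subsection{A negative direction}
If $\vp_1=0$, then \eqref{neg} still holds. Let $\vp_1>0$. By Lemma \ref{le:2}, there is a real $\alpha$ such that $p(z)=z+\alpha$ satisfies $\oint p(\vp)/\phi'^2=0$. The function $(1-\vp_1/z)^{1/2}$ is strictly concave, so Lemma \ref{le:2} also gives
\[
\oint\frac{p(\vp)^2}{\phi'^2}=\oint\frac{(\vp-\vp_1)^2}{\phi'^2}-(\alpha+\vp_1)^2\oint\phi'^{-2}>0.
\]
The function $p(\vp)/(2\phi'^2)$ is even about each of its real poles, so it has no residues there. Its finite part integral vanishes. Hence it has a periodic meromorphic primitive $P$, real on $\mathbb R$, with at most simple poles on $T\mathbb Z$.

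Then $f=\phi'P$ is analytic and periodic, and $\phi'f'-\phi''f=\frac12p(\vp)$. Differentiating, we find $\cl_+f=-\phi$. Formula \eqref{scalar} applies to $f$ with $E=0$, $\beta=1$, $\gamma=0$, and yields
\[
\dpr{\cl_+f}f=-\dpr\phi f=\frac14\oint\frac{p(\vp)^2}{\phi'^2}>0.
\]

Let $\chi$ be the ground state of $\cl_+$. Its eigenvalue is negative, since $\phi'\in\Ker\cl_+$ changes sign. Choose $t$ so that $v=\chi-tf\perp\phi$. Then $\dpr{\cl_+f}v=0$, and so
\[
\dpr{\cl_+v}v=\dpr{\cl_+\chi}\chi-t^2\dpr{\cl_+f}f<0.
\]
Finally, $w=-\frac12\phi\int_0^x\phi v\,dy$ is periodic and makes $h=0$. By \eqref{form}, $U_0=(v,w)$ satisfies $\dpr{\cl U_0}{U_0}<0$. This proves Theorem \ref{theo:2}. \qed

\end{document}
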